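\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\cO{{\mathcal O}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of the twisted orbit parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pollack's twisted versions of Bhargava's quadratic and cubic parametrization theorems, over the same base rings and with the same explicit bijections. One lemma of linear algebra reduces both theorems to statements over a field. There, the first follows from Cardano's formula and the second from the adjugate of a pencil.
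\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic aim of arithmetic invariant theory is to describe the orbits of an arithmetic group on a lattice in terms of rings and their ideals. Bhargava found a series of such descriptions involving quadratic rings \cite{bhargavaI} and cubic rings \cite{bhargavaII}. His groups are split. Pollack \cite{pollack} extended these results to nonsplit groups, by allowing matrices with entries in an order of an \'etale or central simple algebra. The purpose of this paper is to give a simpler proof of Pollack's two theorems.

\subsection{Twisted orbit parametrizations}
Let $A$ be an associative cubic norm structure over $\Z$, for instance a maximal order in a cubic field or in a central simple algebra of degree three. Let $C$ be $\Z$, or an order in a quadratic \'etale or quaternion algebra over $\Q$. Set $W_A=\Z\oplus A\oplus A\oplus\Z$, and let $H_3(C)$ be the Hermitian $3\times3$ matrices over $C$. The superscript \emph{open} selects the elements of nonzero discriminant. All terms are defined in section \ref{sec:statement}.

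\begin{theorem}[{\cite[Theorem 1.1.1]{pollack}}]\label{intro1}
The $\SL_2(A)$-orbits on $W_A^{open}$ correspond bijectively to equivalence classes of triples $(S,I,\beta)$. Here $S$ is an oriented quadratic ring of nonzero discriminant, $I$ is an oriented fractional $S\otimes A$-ideal, $\beta\in S_\Q^\times$, and $(I,\beta)$ is balanced.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1.2]{pollack}}]\label{intro2}
The $\GL_2(\Z)\times\SL_3(C)$-orbits on $(\Z^2\otimes H_3(C))^{open}$ correspond bijectively to equivalence classes of triples $(T,I,\beta)$. Here $T$ is a cubic ring of nonzero discriminant, $I$ is an oriented fractional $T\otimes C$-ideal, $\beta\in T_\Q^\times$, and $(I,\beta)$ is balanced.
\end{theorem}

Pollack deduces these from equivariant bijections over more general base rings. We prove those stronger statements, which are Theorems \ref{thm1} and \ref{thm2} below.

In both cases it is easy to pass from an ideal to a tensor, and the problem is to go back. The proof in \cite{pollack} does this with \emph{lifting laws}. It lifts the tensor to a rank one element by a covariant formula, proves that such lifts are essentially unique, and factors the lift by means of further identities, which are verified using prehomogeneity. We know of no other proof that covers the nonsplit cases integrally.

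Our starting point is to write elements of $W_A$ as $2\times2$ matrices. The rank one element attached to an ideal with basis $\ell$ then has the same shape in both theorems: it is a column times a row, $X=\beta^{-1}\ell^\dagger\ell$. Hence multiplying $X$ by a ring element is the same as multiplying it on the right by the matrix of that element acting on the ideal. Integrality and uniqueness follow from this in a few lines (Lemma \ref{lem:key}). What remains is to compute that matrix and to produce one preimage of each tensor, and both can be done over the fraction field. The preimages are
\[
(\ell,\beta)=((c,t),t),\quad t^2=dt+n(c),\qquad\text{and}\qquad X=-P(\xi P+Q)^\#P,\quad n(\xi P+Q)=0,
\]
for a general $(1,0,c,d)\in W_A$ and a general $(P,Q)\in H_3(C)^2$ respectively.

The proof does not use prehomogeneity, the symplectic and trilinear forms on $W_A$, the cubic covariant $v^\flat$, or the elements $Y$ and $\epsilon$ of \cite{pollack}. We do not reprove the lifting laws themselves, some of which hold for all cubic norm structures.

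\subsection{Earlier work}
No result of \cite{pollack} is assumed, but we borrow from it the definitions, the matrices $H(v)$, $-P^\#Q$ and $Q^\#P$ that give the module structures, and the computation \eqref{eq:Hsq}. The standard normal form $(1,0,c,d)$ and a version of Lemma \ref{lem:rank1} are also used there.

For $A=\Z$, O'Dorney \cite[section 5]{odorneyCubic} proved Bhargava's theorem by means of Cardano's formula; this is the closest precedent for section \ref{sec:quad}. Writing a binary cubic as a sum of two cubes is a case of Sylvester's canonical form. Slupinski and Stanton \cite[Theorem 4.4]{ss} extended it, over fields, to special symplectic representations.

For $C=R$ or $R\times R$, Wood \cite{wood} treats matrices of any size over a general base ring $R$. There, and in Bhargava--Gross--Wang \cite[section 2]{bgw}, a root of the binary form acts through $\pm P^{-1}Q$. Section \ref{sec:cubic} uses the eigenvector of this operator. The Gram matrix in Lemma \ref{lem:det} is, up to signs, Bhargava's pair for the unit ideal \cite{bhargavaII}. Related results include the parametrization of twisted cubes over fields by Gan--Savin \cite{ganSavin}, that of split cubes over Dedekind domains by O'Dorney \cite{odorneyDedekind}, and a general construction of the representations by Ho--Satriano \cite{hoSatriano}.

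Section \ref{sec:statement} contains the precise statements and section \ref{sec:prelim} the preliminaries. The quadratic theorem is proved in section \ref{sec:quad} and the cubic theorem in section \ref{sec:cubic}. These last two sections are independent of each other.

\subsection{A note on the proofs}
Over an infinite field $F$, an identity between regular functions on an open subset of affine space may be checked on any nonempty open subset. A polynomial identity so proved holds over every commutative $F$-algebra. This is what we mean by ``by density''. Beyond linear algebra, we quote only the determinant and Pfaffian identities \eqref{eq:herm} and the description \eqref{eq:table} of cubic rings.

\subsection{Notation}
Throughout, $R$ is an integral domain whose fraction field $F$ has characteristic $0$. For an $R$-module $M$ and a commutative $R$-algebra $K$ we write $M_K=M\otimes_RK$. Polynomial maps keep their names after extension of scalars.

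\section{Statement of twisted orbit parametrizations}\label{sec:statement}

In this section we recall the definitions of \cite[section 3]{pollack}, in a notation that covers both cases, and state the two theorems.

\subsection{The rings $A$ and $C$}
Let $A$ be an associative $R$-algebra, free of finite rank, such that $A_F$ and its cubic norm $n$ are one of the following:
\begin{enumerate}
\item $F$, with $n(x)=x^3$;
\item $F\times F$, with $n(x,y)=xy^2$;
\item a cubic \'etale algebra, with its norm;
\item $F\times B$ for a quaternion algebra $B$, with $n(x,y)=x\,\mathrm{Nrd}(y)$;
\item a central simple algebra of degree three, with its reduced norm.
\end{enumerate}
In each case $A_{\overline F}$ is an algebra of block diagonal $3\times3$ matrices, on which $n$ is the determinant. The matrix trace and adjugate descend to maps $\tr:A_F\to F$ and $\#:A_F\to A_F$, and the form $\tr(xy)$ is non-degenerate. We assume $n(A)\subseteq R$ and $A^\#\subseteq A$; such an $A$ is called an \emph{associative cubic norm structure}. Let $N:M_2(A_F)\to F$ be the $6\times6$ determinant. We regard $W_A=R\oplus A\oplus A\oplus R$ as a submodule of $M_2(A)$ by
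\[
(a,b,c,d)=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]

Let $C$ be an associative $R$-algebra, free of finite rank, such that $C_F$ is $F$, a quadratic \'etale algebra, or a quaternion algebra. Assume $C$ is stable under the standard involution $x\mapsto x^*$. For matrices, $*$ denotes the conjugate transpose, and $H_3(C)=\{h\in M_3(C):h^*=h\}$. Let $N:M_3(C_F)\to F$ be $\det^2$, $N_{C_F/F}\circ\det$, or the reduced norm, respectively.

To treat the two cases together, let
\[
(\Lambda,\ r,\ x^\dagger,\ V)\quad\text{denote}\quad(A,\ 2,\ x^\#,\ W_A)\quad\text{or}\quad(C,\ 3,\ x^*,\ H_3(C)).
\]
Then $(xy)^\dagger=y^\dagger x^\dagger$, and $\nu(x):=x^\dagger x$ is a scalar. The map $N$ is multiplicative on $M_r(\Lambda_F)$, is nonzero exactly on the invertible matrices, and equals $\det^{6/r}$ on $M_r(F)$. Its kernel on $\GL_r(\Lambda)$ is denoted $\SL_r(\Lambda)$. Since $\Lambda$ is free, $\Lambda\cap F=R$. In particular $\tr(A)\subseteq R$, because $\tr(x)=(1+x)^\#-1-x^\#+x$.

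If $K$ is a commutative $F$-algebra and $\ell\in\Lambda_K^r$ is a row, let $\ell^\dagger$ be the column with entries $\ell_i^\dagger$. Then $\ell^\dagger\ell\in V_K$. For $\Lambda=A$ this is
\[
\ell^!:=\ell^\dagger\ell=(n(\ell_1),\ \ell_1^\#\ell_2,\ \ell_2^\#\ell_1,\ n(\ell_2)),
\]
which we call a \emph{cube}. The monoid $M_r(\Lambda_F)$ acts on the right of $V_F$ by linear maps $Y\mapsto Y\circ m$, with
\begin{equation}\label{eq:action}
(\ell^\dagger\ell)\circ m=(\ell m)^\dagger(\ell m),\qquad V\circ M_r(\Lambda)\subseteq V.
\end{equation}
For $C$ the action is $Y\circ m=m^*Ym$. For $A$ it is determined by \eqref{eq:action}, and we construct it in Lemma \ref{lem:action}.

\subsection{Balanced modules}
Let $\cO$ be a commutative $R$-algebra with a basis $e=(e_1,\dots,e_r)$, one member of which is $1$. Set $K=\cO_F$. A \emph{pair} $(\ell,\beta)$ consists of a row $\ell\in\Lambda_K^r$ and an element $\beta\in K^\times$. Write $\ell=eg_\ell$ with $g_\ell\in M_r(\Lambda_F)$, and set
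\[
N(\ell)=N(g_\ell),\qquad I=\ell_1\Lambda+\dots+\ell_r\Lambda,\qquad X=X(\ell,\beta)=\beta^{-1}\ell^\dagger\ell\in V_K.
\]

\begin{definition}
The pair $(\ell,\beta)$ is \textbf{balanced} if
\begin{enumerate}
\item[(B1)] $N(\ell)=N_{K/F}(\beta)$;
\item[(B2)] $\cO I\subseteq I$;
\item[(B3)] $x^\dagger y\in\beta\Lambda_\cO$ for all $x,y\in I$.
\end{enumerate}
It is \textbf{$F$-balanced} if (B1) holds. Two such pairs are \textbf{equivalent} if they have the form $(\ell,\beta)$ and $(x\ell,\nu(x)\beta)$ with $x\in\Lambda_K^\times$.
\end{definition}

When $R=F$, conditions (B2) and (B3) follow from (B1). In general, (B1) makes $\ell$ a basis of the right $\Lambda_F$-module $\Lambda_K$, and then (B2) says that $I$ is a fractional $\cO\otimes\Lambda$-ideal with basis $\ell$. For $\Lambda=A$, condition (B3) is Pollack's condition $\beta^{-1}(x,y)^!\in W_A\otimes\cO$, since $A_\cO\cap K=\cO$. Thus these are the balanced data of \cite{pollack}. An \emph{orientation} of $I$ is an $\SL_r(\Lambda)$-orbit of bases.

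Expand $X=\sum X_ie_i$ with $X_i\in V_F$. The \emph{tensor} of the pair is the list of the $X_i$ with the coefficient of $1$ omitted. Equivalent pairs have the same $X$, and so the same tensor. If the pair is balanced, every $X_i$ lies in $V$.

\subsection{The parametrization by quadratic rings}
Assume here that $x^2+x\in2R$ for all $x\in R$. For $v=(a,b,c,d)$ set
\[
p=p(v)=ad-\tr(bc),\qquad q(v)=p^2+4\bigl(an(c)+dn(b)-\tr(b^\#c^\#)\bigr).
\]
The set $W_A^{open}$ is defined by $q\ne0$. The values of $q$ on $W_A$ are squares modulo $4R$. For any nonzero $D\in R$ that is a square modulo $4R$, let
\[
S_D=R[\tau]\big/\bigl(\tau^2-D\tau+\tfrac{D^2-D}{4}\bigr),\qquad e=(\tau,1),\qquad\omega=2\tau-D,\qquad E=(S_D)_F.
\]
Then $\omega^2=D$. The tensor of a pair is the element $v$ in $X=\tau v+v_0$.

Let $G=\{(\lambda,g)\in R^\times\times\GL_2(A):N(g)=\lambda^3\}$ act on $W_A$ by $v\mapsto\lambda^{-1}(v\circ g)$.

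\begin{theorem}[{\cite[Theorem 3.1.7]{pollack}}]\label{thm1}
For each $D$, the map $(\ell,\beta)\mapsto v$ is a bijection from equivalence classes of balanced pairs for $S_D$ to $\{v\in W_A:q(v)=D\}$. These bijections are $G$-equivariant, where $(\lambda,g)$ sends $(\omega,\ell,\beta)$ to $(\lambda\omega,\ell g,\beta)$.
\end{theorem}

An oriented quadratic ring over $\Z$ of discriminant $D\ne0$ has a unique oriented isomorphism with $S_D$. So Theorem \ref{intro1} follows on dividing by $\SL_2(A)\subseteq G$.

\subsection{The parametrization by cubic rings}\label{subsec:st2}
Now $R$ is again arbitrary. A basis $e=(1,\omega,\theta)$ of a cubic $R$-algebra $T$ is \emph{good} if $\omega\theta\in R$. We use the Delone--Faddeev description of such algebras; see \cite[section 4]{ggs}. Each basis of $T/R$ lifts to a unique good basis. Cubic algebras with a good basis correspond bijectively to binary forms $f=ax^3+bx^2y+cxy^2+dy^3$ over $R$, through
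\begin{equation}\label{eq:table}
\omega\theta=-ad,\qquad\omega^2=-ac-b\omega+a\theta,\qquad\theta^2=-bd-d\omega+c\theta.
\end{equation}
The algebra $L=T_F$ is \'etale exactly when $f$ has nonzero discriminant.

The space $H_3(C)$ has a cubic norm, given by
\[
n(h)=c_1c_2c_3-\sum c_i\nu(a_i)+a_1a_2a_3+(a_1a_2a_3)^*,\qquad
h=\begin{pmatrix}c_1&a_3&a_2^*\\a_3^*&c_2&a_1\\a_2&a_1^*&c_3\end{pmatrix}.
\]
Call $(P,Q)\in H_3(C)^2$ \emph{non-degenerate} if $n(xP+yQ)$ has nonzero discriminant. These elements form the open set of Theorem \ref{intro2}. We record the tensor of a pair as $(P,Q)$, where
\[
X=-P\theta+Q\omega+X_0,\qquad P,Q,X_0\in H_3(C_F).
\]
Let $G'=\{(g,m)\in\GL_2(R)\times\GL_3(C):N(m)=\det(g)^2\}$ act on $H_3(C)^2$ by
\[
(P,Q)\mapsto\det(g)^{-1}(m^*Pm,\ m^*Qm)\,g.
\]

\begin{theorem}[{\cite[Theorem 3.2.5]{pollack}}]\label{thm2}
Consider data consisting of a cubic algebra $T$ with $T_F$ \'etale, a good basis, and a balanced pair. The tensor gives a bijection from such data, up to isomorphism and equivalence, to the non-degenerate elements of $H_3(C)^2$. It is $G'$-equivariant, where $(g,m)$ replaces the basis $(\omega,\theta)$ of $T/R$ by $(\omega,\theta)g$ and $(\ell,\beta)$ by $(\ell m,\beta)$.
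\end{theorem}

For $R=\Z$ we have $G'=\GL_2(\Z)\times\SL_3(C)$. Dividing by the first factor forgets the good basis, and dividing by the second replaces $\ell$ by an orientation. This gives Theorem \ref{intro2}.

\section{Preliminaries}\label{sec:prelim}

In this section we construct the action on $W_A$, recall some facts on Hermitian matrices, and prove the lemma that reduces both theorems to the field $F$.

\subsection{The action on $W_A$}
We view $v=(a,b,c,d)\in W_{A_F}$ as a cubic form on columns $\eta=(x,y)^t\in A_F^2$:
\[
v[\eta]=an(x)+\tr(x^\#by)+\tr(y^\#cx)+dn(y).
\]
The expansion $n(x+y)=n(x)+\tr(x^\#y)+\tr(y^\#x)+n(y)$ gives $\ell^![\eta]=n(\ell\eta)$. The polynomial
\begin{equation}\label{eq:dehom}
v[(1,y)^t]=a+\tr(by)+\tr(cy^\#)+dn(y)
\end{equation}
already determines $v$. Indeed, the trace form is non-degenerate, and the $y^\#$ span $A_F$ because $(y^\#)^\#=n(y)y$.

\begin{lemma}\label{lem:action}
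The rule $(v\circ m)[\eta]=v[m\eta]$ defines a linear right action of $M_2(A_F)$ on $W_{A_F}$. It is the unique one satisfying \eqref{eq:action}.
\end{lemma}

\begin{proof}
The elements $(1,0,0,0)$ and $(0,0,0,1)$ are cubes. The elements $(0,z,0,0)$ and $(0,0,z,0)$ are the coefficients of the scalar variable $s$ in $(1,sz)^!$ and $(sz,1)^!$. So the cubes span $W_{A_F}$. Since $\ell^![m\eta]=(\ell m)^![\eta]$, the action exists and is determined by $\ell^!\circ m=(\ell m)^!$. If $z\in A$ and $m\in M_2(A)$, then $((1,sz)m)^!$ and $((sz,1)m)^!$ are polynomials in $s$ with coefficients in $W_A$. Their constant and linear terms show that $W_A\circ m\subseteq W_A$.
\end{proof}

\subsection{Hermitian matrices}
In the coordinates of subsection \ref{subsec:st2}, the adjugate $h^\#$ is obtained by the substitutions $c_1\mapsto c_2c_3-\nu(a_1)$ and $a_1\mapsto(a_2a_3)^*-c_1a_1$ and their cyclic permutations. It is a quadratic map preserving $H_3(C)$. We use the standard identities
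\begin{equation}\label{eq:herm}
hh^\#=h^\#h=n(h),\qquad n(m^*hm)=N(m)n(h).
\end{equation}
Over $\overline F$ these are the usual rules for the determinant of a symmetric or arbitrary $3\times3$ matrix, and for the Pfaffian of an alternating $6\times6$ matrix. If $h$ has entries in $F$, then $n(h)=\det h$.

\begin{lemma}\label{lem:rank1}
Let $L$ be an \'etale $F$-algebra, and let $h\in H_3(C_L)$ satisfy $n(h)=0$. Then $h^\#=\mu y^*y$ for some $\mu\in L^\times$ and some row $y\in C_L^3$.
\end{lemma}

\begin{proof}
We may assume $L$ is a field. Then $h$ can be diagonalized by completing squares, since a nonzero diagonal entry is an invertible scalar. (If the diagonal vanishes but $h_{ij}\ne0$, choose $x$ with $h_{ij}x+(h_{ij}x)^*\ne0$, and first add the $j$-th basis vector times $x$ to the $i$-th.) Thus $h=m^*h_0m$ with $m$ invertible and $h_0=\diag(c_1,c_2,0)$. By \eqref{eq:herm} and density, $(m^*h_0m)^\#=N(m)m^{-1}h_0^\#(m^{-1})^*$. Hence $h^\#=N(m)c_1c_2\,y^*y$, where $y^*$ is the last column of $m^{-1}$. If $c_1c_2=0$, take $\mu=1$ and $y=0$ instead.
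\end{proof}

\subsection{Reduction to the fraction field}
Let $(\ell,\beta)$ be a pair with $N(\ell)\ne0$. As $\ell$ is a basis of $\Lambda_K$, we can define $\rho:K\to M_r(\Lambda_F)$ by $\kappa\ell=\ell\rho(\kappa)$. Multiplying on the left by $\beta^{-1}\ell^\dagger$ gives
\begin{equation}\label{eq:eigen}
\kappa X=X\rho(\kappa),
\end{equation}
where the right side is an ordinary matrix product.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item An $F$-balanced pair is balanced if its tensor has entries in $\Lambda$ and $\rho(\cO)\subseteq M_r(\Lambda)$.
\item Two $F$-balanced pairs with the same tensor and the same $\rho$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the basis so that $e_1=1$, and let $\gamma_i\in R$ be the coefficient of $e_2$ in $e_2e_i$. Take $\kappa=e_2$ in \eqref{eq:eigen} and compare coefficients of $e_2$:
\begin{equation}\label{eq:missing}
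X_1=X_2\,\rho(e_2)-\sum_{i\ge2}\gamma_iX_i.
\end{equation}

(1) Condition (B2) is the hypothesis on $\rho$. By \eqref{eq:missing}, $X\in V_\cO$. Any $x,y\in I$ are the first two entries of $\ell m$ for some $m\in M_r(\Lambda)$. Then $\beta^{-1}x^\dagger y$ is an entry of $X\circ m\in V_\cO$, which gives (B3).

(2) Let the pairs be $(\ell,\beta)$ and $(\ell',\beta')$. The bijection $\ell\eta\mapsto\ell'\eta$ of $\Lambda_K$, where $\eta$ runs over columns in $\Lambda_F^r$, commutes with $K$ and with right multiplication by $\Lambda_F$. So it is left multiplication by a unit $x$, and $\ell'=x\ell$. By \eqref{eq:missing} the pairs have the same $X$; that is, $\beta^{-1}\ell^\dagger\ell=\beta'^{-1}\nu(x)\ell^\dagger\ell$. Acting by $g_\ell^{-1}$ turns $\ell^\dagger\ell$ into $e^\dagger e$, which has an entry equal to $1$. Hence $\beta'=\nu(x)\beta$.
\end{proof}

We also record the effect of changing bases.

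\begin{lemma}\label{lem:change}
Let $e'=eu$ be another basis of $\cO$ containing $1$, and let $m\in\GL_r(\Lambda)$ satisfy $N(m)=\det(u)^{6/r}$. If $(\ell,\beta)$ is balanced for $e$, then $(\ell m,\beta)$ is balanced for $e'$, and $X(\ell m,\beta)=X(\ell,\beta)\circ m$.
\end{lemma}

\begin{proof}
The module $I$ is unchanged. We have $\ell m=e'(u^{-1}g_\ell m)$ and $N(u^{-1}g_\ell m)=N(g_\ell)$. The last claim is \eqref{eq:action}.
\end{proof}

\section{The space $W_A$}\label{sec:quad}

In this section we prove Theorem \ref{thm1}. We begin with an identity for sums of two cubes, then treat the case of a field, and finally pass to $R$.

\subsection{Sums of two cubes}
For $v=(a,b,c,d)$ define
\[
H(v)=\begin{pmatrix}-p-2bc&2(c^\#-db)\\2(ac-b^\#)&p+2cb\end{pmatrix}.
\]
This analogue of the Hessian of a binary cubic is the matrix $R_r(v)$ of \cite{pollack}. The identity $x^\#=x^2-\tr(x)x+\tr(x^\#)$, with $x=bc$, gives
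\begin{equation}\label{eq:Hsq}
(H(v)^2)_{11}=p^2+4\bigl(an(c)+dn(b)+(bc)^2-\tr(bc)bc-(bc)^\#\bigr)=q(v).
\end{equation}

\begin{lemma}\label{lem:twocubes}
Let $K$ be a commutative $F$-algebra, let $\ell,\ell'\in A_K^2$ be rows, and let $\alpha,\gamma\in K$. Set
\[
v=\alpha\,\ell^!+\gamma\,(\ell')^!,\qquad\Delta=\alpha\gamma\,N\begin{pmatrix}\ell'\\\ell\end{pmatrix}.
\]
Then $\ell H(v)=\Delta\ell$ and $q(v)=\Delta^2$.
\end{lemma}

\begin{proof}
Write $H=H(v)$. We first compare the first entries of $\ell H$ and $\Delta\ell$. By density we may assume that $K=F$ and that $\ell_1,\ell_1'$ are invertible. Since $(x\ell)^!=n(x)\ell^!$, we may factor them out on the left and absorb their norms into $\alpha$ and $\gamma$. So let $\ell=(1,z)$ and $\ell'=(1,w)$, and put $u=z-w$. Then $\Delta=\alpha\gamma\,n(u)$ and
\[
v=(\alpha+\gamma,\ \alpha z+\gamma w,\ \alpha z^\#+\gamma w^\#,\ \alpha n(z)+\gamma n(w)).
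\]
Write $z\times u=(z+u)^\#-z^\#-u^\#$. Linearizing $uu^\#=n(u)$ gives $u(z\times u)=\tr(zu^\#)-zu^\#$. In $ac-b^\#$ and $ad-bc$ the terms in $\alpha^2$ and $\gamma^2$ cancel, leaving
\begin{align*}
ac-b^\#&=\alpha\gamma\,(z^\#+w^\#-z\times w)=\alpha\gamma\,u^\#,\\
ad-bc&=\alpha\gamma\,u(z^\#-w^\#)=\alpha\gamma\,u(z\times u-u^\#)=\alpha\gamma\bigl(\tr(zu^\#)-zu^\#-n(u)\bigr).
\end{align*}
Therefore
\[
H_{11}=2(ad-bc)-\tr(ad-bc)=\alpha\gamma\bigl(n(u)-2zu^\#\bigr),\qquad H_{21}=2\alpha\gamma\,u^\#,
\]
and $H_{11}+zH_{21}=\Delta$, as required.

The rest follows by symmetry. Let $\sigma=\mm0110$. Replacing $\ell,\ell'$ by $\ell\sigma,\ell'\sigma$ replaces $v$ by $(d,c,b,a)$, $H$ by $-\sigma H\sigma$, and $\Delta$ by $-\Delta$. So the second entries of $\ell H$ and $\Delta\ell$ agree too. Exchanging $(\alpha,\ell)$ with $(\gamma,\ell')$ now gives $\ell'H=-\Delta\ell'$. Hence $H^2=\Delta^2$ when the matrix with rows $\ell',\ell$ is invertible, and so always, by density. Now apply \eqref{eq:Hsq}.
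\end{proof}

\subsection{Equivariance}\label{subsec:equiv1}
Let $(\lambda,g)\in G$. Replacing $\omega$ by $\lambda\omega$ replaces $D$ by $\lambda^2D$ and $\tau$ by
\[
\tau'=\lambda\tau+D\,\frac{\lambda^2-\lambda}{2}\in S_D.
\]
This change of basis has determinant $\lambda$, so Lemma \ref{lem:change} shows that $G$ acts on balanced data. The coefficient of $\tau'$ in $X\circ g=\tau(v\circ g)+v_0\circ g$ is $\lambda^{-1}(v\circ g)$. Thus the map of Theorem \ref{thm1} is equivariant.

\subsection{Orbits over a field}
In this subsection $R=F$.

\begin{proposition}\label{prop:quad}
\begin{enumerate}
\item If a balanced pair for $S_D$ has tensor $v$, then $q(v)=D$ and $\rho(\omega)=H(v)$.
\item Every $v\in W_A$ with $q(v)\ne0$ is the tensor of a balanced pair.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let a bar denote the conjugation of $E$, so that $\tau-\bar\tau=\omega$. Then
\[
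v=\frac{X-\bar X}{\omega}=\frac{1}{\omega\beta}\,\ell^!-\frac{1}{\omega\bar\beta}\,\bar\ell^{\,!},\qquad
N\begin{pmatrix}\bar\ell\\\ell\end{pmatrix}=N\left(\begin{pmatrix}\bar\tau&1\\\tau&1\end{pmatrix}g_\ell\right)=-\omega^3N(\ell).
\]
By (B1), Lemma \ref{lem:twocubes} applies with $\Delta=\omega$.

(2) First let $v=(1,0,c,d)$, and set $D=q(v)=d^2+4n(c)$.

Suppose $n(c)\ne0$. As in Cardano's formula, put $t=(d+\omega)/2$. Then $t\in\tau+F$, $t^2=dt+n(c)$, and $N_{E/F}(t)=-n(c)$. Take
\[
\ell=(c,t),\qquad\beta=t.
\]
Here $g_\ell=\mm01c*$, so $N(\ell)=-n(c)$ and the pair is balanced. Moreover $X=(t-d,\ c^\#,\ tc,\ dt+n(c))$, and its coefficient of $\tau$ is $v$.

Suppose $n(c)=0$. Then $d\ne0$ and $E=F\times F$, with $\omega=(d,-d)$. Let $\ell$ have the two components $(c,d)$ and $(d,-c^\#)$, and let $\beta=(d,-d^2)$. The components of $X$ are $(0,c^\#,dc,d^2)$ and $(-d,c^\#,0,0)$. The tensor is their difference divided by $d$, which is $v$. The pair is balanced, because $d^3N(\ell)=N\mm{c}{d}{d}{-c^\#}=-d^6$.

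Next, every $v\ne0$ lies in the $G$-orbit of some $v_1=(1,0,c,d)$. By \eqref{eq:dehom}, a suitable $\mm10y1$ makes $a\ne0$. The matrix $\mm1z01$ replaces $(a,b)$ by $(a,b+az)$, as one sees on cubes, so we can make $b=0$. Finally $(s^2,s1_2)\in G$ multiplies $v$ by $s\in F^\times$.

It remains to see that $q(v)\ne0$ forces $q(v_1)\ne0$; then $v_1$ is a tensor, and so is $v$ by equivariance. Fix $(\lambda,g)\in G$. By (1) and equivariance,
\[
q(\lambda^{-1}(v_1\circ g))=\lambda^2q(v_1)
\]
whenever $v_1$ is the tensor of a balanced pair. We have shown that this covers all $(c,d)$ with $d^2+4n(c)\ne0$. By density the identity holds for all $(c,d)$, which finishes the proof.
\end{proof}

\subsection{Integral orbits}

\begin{proof}[Proof of Theorem \ref{thm1}]
Equivariance was checked in subsection \ref{subsec:equiv1}. Let $v\in W_A$ have $q(v)=D\ne0$. By Proposition \ref{prop:quad}, $v$ is the tensor of an $F$-balanced pair for $S_D$, and every such pair has
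\[
\rho(\tau)=\tfrac12\bigl(D+H(v)\bigr).
\]
This matrix lies in $M_2(A)$, since $D\equiv p^2\equiv\pm p\pmod{2R}$. By Lemma \ref{lem:key}, the pair is balanced and unique up to equivalence. Conversely, the tensor of any balanced pair for $S_D$ lies in $W_A$ and has $q=D$, by Proposition \ref{prop:quad}(1).
\end{proof}

\begin{remark}
The proof also shows what happens without the hypothesis $x^2+x\in2R$. Let $S=R\tau\oplus R$ be a quadratic ring with $D=(\tau-\bar\tau)^2\ne0$. Translating $\tau$ by an element of $F$ changes neither the tensor nor $N(\ell)$, so Proposition \ref{prop:quad} still applies and gives $\rho(\tau)=\frac12(\tau+\bar\tau+H(v))$. Hence the classes of balanced pairs for $S$ correspond to the $v\in W_A$ with $q(v)=D$ and $p(v)\equiv\tau+\bar\tau\pmod{2R}$.
\end{remark}

\section{The space $H_3(C)^2$}\label{sec:cubic}

In this section we prove Theorem \ref{thm2}, following the same steps. The identity for sums of two cubes is replaced by a $3\times3$ determinant.

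\subsection{The norm of the pencil}
Let $T$ and $e=(1,\omega,\theta)$ correspond to the binary cubic $f$. It will matter that the next lemma puts no condition on $\ell$.

\begin{lemma}\label{lem:det}
Let $(\ell,\beta)$ be any pair, with tensor $(P,Q)$, and set $\delta=N(\ell)/N_{L/F}(\beta)$. Then
\[
n(xP+yQ)=\delta f(x,y).
\]
If $\delta\ne0$, then also $\delta\rho(\omega)=-P^\#Q$ and $\delta\rho(\theta)=Q^\#P$.
\end{lemma}

\begin{proof}
For $x,y\in F$, let $\varphi:L\to F$ be the linear map sending $1,\omega,\theta$ to $0,y,-x$. Then
\[
xP+yQ=\varphi(X)=g_\ell^*\,\bigl(\varphi(\beta^{-1}e_ie_j)\bigr)_{i,j}\,g_\ell.
\]
The middle factor is the product of $(\varphi(e_ie_j))$ and the matrix of multiplication by $\beta^{-1}$. By \eqref{eq:table},
\[
\det\bigl(\varphi(e_ie_j)\bigr)=\det\begin{pmatrix}0&y&-x\\y&-ax-by&0\\-x&0&-cx-dy\end{pmatrix}=f(x,y).
\]
The first claim now follows from \eqref{eq:herm}.

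For the second, compare the coefficients of $\theta$ in $\omega X=X\rho(\omega)$, and those of $\omega$ in $\theta X=X\rho(\theta)$. This gives
\[
P\rho(\omega)=-aQ,\qquad Q\rho(\theta)=dP.
\]
Multiply on the left by $P^\#$ and $Q^\#$, and use $n(P)=\delta a$ and $n(Q)=\delta d$. The claim follows when $ad\ne0$. In general it follows by density, since both sides are regular functions of $f$, $g_\ell$ and the coordinates of $\beta$ on the open set $N(g_\ell)N_{L/F}(\beta)\ne0$.
\end{proof}

\subsection{Equivariance}\label{subsec:equiv2}
An element $(g,m)\in G'$ changes the good basis by a matrix of determinant $\det(g)$. So Lemma \ref{lem:change} shows that $G'$ acts on balanced data, replacing $X$ by $m^*Xm$. The expression $Q\omega-P\theta$ is unchanged when $(\omega,\theta)$ is replaced by $(\omega,\theta)g$ and $(P,Q)$ by $\det(g)^{-1}(P,Q)g$. Translating $\omega$ and $\theta$ by elements of $R$ affects only $X_0$. Thus the map of Theorem \ref{thm2} is equivariant.

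\subsection{Orbits over a field}
In this subsection $R=F$.

\begin{proposition}\label{prop:cubic}
Every non-degenerate $(P,Q)\in H_3(C)^2$ is the tensor of a balanced pair.
\end{proposition}

\begin{proof}
Let $f=n(xP+yQ)$. Acting by $\SL_2(F)\subseteq G'$, we may assume $a=n(P)\ne0$. Let $L$ be the \'etale algebra of $f$, and put $\xi=\omega/a$. By \eqref{eq:table}, $\theta=a\xi^2+b\xi+c$ and $\xi\theta=-d$. Hence $n(\xi P+Q)=f(\xi,1)=0$, and Lemma \ref{lem:rank1} gives $(\xi P+Q)^\#=\mu z^*z$ for a unit $\mu$ and a row $z$. Take
\[
\ell=zP,\qquad\beta=-\mu^{-1},\qquad\text{so that}\qquad X=-P(\xi P+Q)^\#P.
\]
Write $(xP+Q)^\#=x^2P^\#+xZ+Q^\#$. The coefficient of $x^2$ in $(xP+Q)(xP+Q)^\#=f(x,1)$ gives $PZ+QP^\#=b$, so $PZP=bP-aQ$. Therefore
\[
X=-a\xi^2P-\xi(bP-aQ)-PQ^\#P=-P\theta+Q\omega+(cP-PQ^\#P).
\]
So the pair has tensor $(P,Q)$. Lemma \ref{lem:det} now reads $f=\delta f$. Thus $\delta=1$, and the pair is balanced.
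\end{proof}

\subsection{Integral orbits}

\begin{proof}[Proof of Theorem \ref{thm2}]
Equivariance was checked in subsection \ref{subsec:equiv2}. By Lemma \ref{lem:det}, an $F$-balanced pair with tensor $(P,Q)$ satisfies
\[
f=n(xP+yQ),\qquad\rho(\omega)=-P^\#Q,\qquad\rho(\theta)=Q^\#P.
\]
In particular, the tensor of balanced data is non-degenerate, and it determines both the based ring and $\rho$. The map is therefore injective, by Lemma \ref{lem:key}(2).

Conversely, let $(P,Q)\in H_3(C)^2$ be non-degenerate. By Proposition \ref{prop:cubic} it is the tensor of balanced data over $F$. The formulas above show that $f$ has coefficients in $R$, so that $T=R+R\omega+R\theta$ is a cubic ring, and that $\rho(T)\subseteq M_3(C)$. By Lemma \ref{lem:key}(1), the pair is balanced for $T$.
\end{proof}

\end{document}
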